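# The class DIII invariant is the inverse of a norm map

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Gomi attach a cohomology class ν to class DIII insulators with vanishing FKMM invariant κ. They show that ν is a homomorphism on a subgroup of $KR^{-3}$ and that it generalizes the Teo–Kane invariant. We give a short proof. The pair (determinant, Pfaffian) lies in an abelian group which receives a norm map. Then κ is its class in the cokernel, ν is its preimage, and homotopy invariance amounts to taking one logarithm. We also show that the pair is a complete invariant in dimension at most two. This gives the known classifications without computations of K-groups or equivariant cohomology groups, and proves a conjecture of De Nittis and Gomi.

## 1. Introduction

### 1.1 Definitions

As in [DG], $X$ is a compact connected $\mathbb Z_2$-CW complex with involution $\tau$ and fixed set $F\neq\emptyset$. All maps are continuous, and $f^\tau=f\circ\tau$. Put
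$$G=C(X,U(1)),\qquad G_0=\{e^{if}: f\in C(X,\mathbb R)\},\qquad \mathcal H^j=H^j_{\mathbb Z_2}(X,F;\mathbb Z(1)).$$
Then $H^1(X):=H^1(X;\mathbb Z)=G/G_0$.

**Sewing matrices.** A *sewing matrix* is a map $q:X\to U(2n)$ with $q^\tau=-q^t$. Homotopies of sewing matrices preserve this condition. A *Real* (respectively *Quaternionic*) bundle is a Hermitian bundle with an antiunitary lift $\Theta$ of $\tau$ whose square is $1$ (respectively $-1$). A sewing matrix defines the Quaternionic bundle
$$E_q=X\times\mathbb C^{2n},\qquad \Theta(x,v)=(\tau x,q(x)\bar v).$$

**Cohomology.** The following standard descriptions say what the groups and the FKMM invariant in the theorem are. They also underlie the original proof.

* **(C1)** $\mathcal H^1$ is the group of equivariant homotopy classes of maps $r\in G$ with $r^\tau=\bar r$ and $r|_F=1$. Without the condition on $F$, this is the description of $H^1_{\mathbb Z_2}(X;\mathbb Z(1))$ in [G, Prop. A.2]. The relative group is the kernel of restriction to $F$, because $H^0_{\mathbb Z_2}(F;\mathbb Z(1))=0$. We write $R$ for the image of $\mathcal H^1$ in $H^1(X)$.

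* **(C2)** $\mathcal H^2$ is the group, under tensor product, of isomorphism classes of pairs $(L,\sigma)$. Here $L$ is a Real line bundle and $\sigma$ is an invariant unit section over $F$. The *FKMM invariant* $\kappa(W)$ of a Quaternionic bundle of rank $2n$ is by definition the class of $(\det W,\sigma)$, where
$$\sigma(x)=\Theta v_1\wedge v_1\wedge\dots\wedge\Theta v_n\wedge v_n$$
for an orthonormal basis $\Theta v_1,v_1,\dots,\Theta v_n,v_n$ of $W_x$. The overall sign convention is immaterial, since $(L,\sigma)\cong(L,-\sigma)$. See [DG2] or [DG3, §3]; the construction goes back to Furuta, Kametani, Matsue and Minami.

**K-theory.** We use the same model as [DG, §2.3], writing their Clifford generator as $i\chi$. A *DIII bundle* is a Quaternionic bundle $(E,T)$ with a self-adjoint involution $\chi$ that anticommutes with $T$. A *Hamiltonian* on it is an invertible self-adjoint endomorphism $H$ with $HT=TH$ and $H\chi=-\chi H$.

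The group $KR^{-3}(X)$ is the monoid of isomorphism classes of triples $(E,H_0,H_1)$, modulo the triples in which $H_0$ and $H_1$ are homotopic. By polar decomposition, we take $H^2=1$ and all isomorphisms unitary.

The *standard* DIII bundle is $X\times(\mathbb C^{2n}\oplus\mathbb C^{2n})$, with
$$\chi(u,v)=(u,-v),\qquad T(x;u,v)=(\tau x;-\bar v,\bar u).$$
Its Hamiltonians are $H_q(u,v)=(q^*v,qu)$, where $q$ is a sewing matrix. We write $[q_0,q_1]\in KR^{-3}(X)$ for the class defined by $H_{q_0}$ and $H_{q_1}$.

### 1.2 The theorem

The main result of [DG] is the following (Lemma 2.6 and Theorems 2.8, 2.11 and 3.5 there).

**Theorem A (De Nittis–Gomi).**

1. *If $\kappa(E_q)=0$, the equations*
$$p\,p^\tau=\det q,\qquad p|_F=\operatorname{Pf}(q|_F)$$
*have a solution $p\in G$. The classes of the solutions form one coset $\nu_q\in H^1(X)/R$, on which $\mathcal H^1$ acts freely.*

2. *The class $\nu_q$ is a homotopy invariant, vanishes for constant $q$, and is additive under direct sums. For $h:X\to U(2n)$,*
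$$\nu_{(h^\tau)^tqh}=\nu_q+[\det h].$$

3. *There are unique homomorphisms $\kappa:KR^{-3}(X)\to\mathcal H^2$ and $\nu:\ker\kappa\to H^1(X)/R$ such that*
$$\kappa[q_0,q_1]=\kappa(E_{q_0})-\kappa(E_{q_1}),\qquad \nu[q_0,q_1]=\nu_{q_0}-\nu_{q_1},$$
*the second formula holding whenever $\kappa(E_{q_0})=\kappa(E_{q_1})=0$.*

4. *On the circle with $\tau k=-k$, we always have $\kappa(E_q)=0$. Moreover $H^1(X)/R=\mathbb Z/2$, and the Teo–Kane formula*
$$(-1)^{\nu_q}=\frac{\operatorname{Pf}q(\pi)}{\operatorname{Pf}q(0)}\cdot\frac{\sqrt{\det q(0)}}{\sqrt{\det q(\pi)}}$$
*holds, with the square root continuous on $[0,\pi]$.*

### 1.3 Previous work

Pfaffian formulas of this kind come from Fu and Kane [FK] and, for class DIII, from Qi, Hughes and Zhang [QHZ] and Teo and Kane [TK]. Besides Theorem A, [DG] proves that $\nu_q$ classifies sewing matrices on the circle and equals a Toeplitz index. It also describes $KR^{-3}$ of the 2-sphere and the 2-torus by explicit invariants. Remark 3.9 there conjectures a classification over one-dimensional complexes.

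Later, De Nittis and Gomi [DG4] interpreted κ in Bredon cohomology. Manzoni, Monaco and Peluso [MMP] recently gave an explicit homotopy classification of all ten symmetry classes on tori of dimension at most two. For class DIII they obtain $\mathbb Z_2$ on the circle and $\mathbb Z_2^3$ on the 2-torus. For general $X$, the only proof of Theorem A that I know is the original one.

### 1.4 What is new

The equations in part 1 are those of [DG]. The new step is to regard their right-hand side as the invariant, before solving them. It is defined for every $q$ and lies in an abelian group. We can therefore divide the values for two Hamiltonians, locally on any bundle, even when neither system of equations has a solution. This removes the following parts of the original argument.

| Step | In [DG] | Here |
|---|---|---|
| Existence of $p$ | Real Chern class, then a sign correction using an exact sequence and [DG2, Prop. 2.10] | The definition of κ |
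| Homotopy invariance | Homotopy theorem for Quaternionic bundles, then existence on $X\times[0,1]$ | One logarithm |
| Existence of κ and ν on K-theory | Two stabilizations, a new presentation of $\ker\kappa$, and separate checks for κ and ν | One ratio, independent of the local frame |
| Teo–Kane formula | Equivariant cohomology of the circle, a degree lemma, and a deformation to determinant 1 | Evaluation on $e^{imk}$ |

Section 2 is the complete proof of Theorem A. It constructs a group $D(X)$ and a class $\delta(q)\in D(X)$ for every sewing matrix, with no hypothesis on κ. Section 3 proves the following addition.

**Theorem B.** *Let $\dim X\le2$. For each $n\ge1$, δ is a bijection from the homotopy classes of sewing matrices $X\to U(2n)$ onto $D(X)$. It induces an isomorphism $KR^{-3}(X)\cong D(X)$. Consequently $\nu:\ker\kappa\to H^1(X)/R$ is an isomorphism.*

Section 4 deduces the low-dimensional classifications and the index theorem of [DG]. Their separate comparison with Real gerbes is not treated here. No result of [DG] is used in any proof.

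## 2. Proof of Theorem A

### The norm map

For any space $Y$ with involution, form the abelian group
$$A(Y)=\{(d,s):\ d:Y\to U(1),\ \ s:Y^\tau\to U(1),\ \ d^\tau=d,\ \ s^2=d|_{Y^\tau}\}$$
under pointwise multiplication. A function $p:Y\to U(1)$ and a sewing matrix $q$ on $Y$ give elements
$$N(p)=(p\,p^\tau,\ p|_{Y^\tau}),\qquad \Delta(q)=(\det q,\ \operatorname{Pf}(q|_{Y^\tau})).$$
The *norm* $N$ is a homomorphism. The usual rules for determinants and Pfaffians give
$$\Delta(q\oplus q')=\Delta(q)\Delta(q'),\qquad \Delta\big((h^\tau)^tqh\big)=N(\det h)\,\Delta(q).\tag{1}$$
Define
$$D(X)=A(X)/N(G_0),$$
written additively, and let $\delta(q)$ be the class of $\Delta(q)$.

**Lemma 1.** *Homotopic elements of $A(X)$ have the same class in $D(X)$.*

*Proof.* After division, we may assume that the homotopy $(d_t,s_t)$ starts at $(1,1)$. By homotopy lifting, $d_t=e^{2if_t}$ with $f_0=0$. Uniqueness of lifts gives $f_t^\tau=f_t$. At a fixed point, $s_te^{-if_t}$ is a sign which is continuous in $t$ and starts at $1$. Hence $(d_t,s_t)=N(e^{if_t})$. ∎

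For $(d,s)\in A(X)$, give $X\times\mathbb C$ the Real structure $(x,z)\mapsto(\tau x,d(x)\bar z)$. Then $s$ is an invariant unit section over $F$. By (C2), this defines a homomorphism $\partial:A(X)\to\mathcal H^2$.

**Lemma 2.** *We have $\ker\partial=N(G)$ and $\partial\Delta(q)=\kappa(E_q)$.*

*Proof.* The pair $\partial(d,s)$ is trivial exactly when $s$ extends to an invariant unit section $p$ on $X$. This says that $p|_F=s$ and $p^\tau=d\bar p$, that is, $N(p)=(d,s)$.

The Real structure on $\det E_q$ is $z\mapsto(\det q)\bar z$. At $x\in F$, let $U$ be the unitary matrix with columns $\Theta v_1,v_1,\dots,\Theta v_n,v_n$. Then $q(x)\bar U=UJ$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)^{\oplus n}$. Therefore
$$q(x)=UJU^t,\qquad \operatorname{Pf}q(x)=\det U.\tag{2}$$
So the Pfaffian is the section $\sigma$ of (C2). ∎

By (C1), $R$ is the image of $\ker N$ in $G/G_0$. Hence
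$$H^1(X)/R=G/(G_0\ker N)\cong N(G)/N(G_0).$$
Together with Lemma 2, this gives the exact sequence
$$0\longrightarrow H^1(X)/R\xrightarrow{\ \bar N\ }D(X)\xrightarrow{\ \partial\ }\mathcal H^2.\tag{3}$$

### Parts 1 and 2

The equations in part 1 read $N(p)=\Delta(q)$. By Lemma 2 they are solvable exactly when $\kappa(E_q)=0$. Their solutions then form a coset of $\ker N$. Thus $\nu_q$ is well defined, and
$$\boxed{\ \kappa(E_q)=\partial\,\delta(q),\qquad \nu_q=\bar N^{-1}\delta(q).\ }\tag{4}$$

For freeness of the action, suppose $r=e^{if}\in\ker N$, and normalize $f$ to vanish at one fixed point. Then $f+f^\tau$ takes values in $2\pi\mathbb Z$, so it is zero. Thus $e^{itf}$ contracts $r$ within $\ker N$, and $\mathcal H^1\to H^1(X)$ is injective.

Part 2 follows from (4), Lemma 1 and (1). For constant $q$, take the constant solution $p=\operatorname{Pf}q$.

### Part 3

**Existence.** Let $(E,H_0,H_1)$ be a triple and let $V=\ker(\chi-1)$. Every orbit $\{x,\tau x\}$ has an invariant open neighbourhood $Y$ on which $V$ has an orthonormal frame $(e_j)$. For a Hamiltonian $H$, put
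$$q_H(x)_{ij}=\langle Te_i(\tau x),\,He_j(x)\rangle,\qquad x\in Y,$$
with the inner product antilinear in the first variable. This is the matrix of the unitary map $H:V_x\to V_x^\perp$ in orthonormal bases. It satisfies $q_H^\tau=-q_H^t$, because
$$\langle Tu,Hv\rangle=\langle THv,T^2u\rangle=-\langle Tv,Hu\rangle.$$
In particular $V$ has even rank, since $F\ne\emptyset$ and $X$ is connected.

Changing the frame by $h$ replaces $q_H$ by $(h^\tau)^tq_Hh$. By (1), the ratio
$$\Delta(q_{H_0})/\Delta(q_{H_1})\in A(Y)$$
does not depend on the frame. These ratios therefore glue to an element of $A(X)$.

This element is invariant under isomorphisms and multiplicative under direct sums. A homotopy from $H_0$ to $H_1$ deforms it to $1$. By Lemma 1 we obtain a homomorphism
$$\delta:KR^{-3}(X)\to D(X),\qquad \delta[q_0,q_1]=\delta(q_0)-\delta(q_1).$$
Set $\kappa=\partial\delta$, and set $\nu=\bar N^{-1}\delta$ on $\ker\kappa$. By (3) and (4), these are homomorphisms satisfying the required formulas.

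**Uniqueness.** If $Q$ is constant, the formulas force $\kappa[q,Q]=\kappa(E_q)$. When this vanishes, they also force $\nu[q,Q]=\nu_q$. So uniqueness follows from the next lemma, which is the usual complement argument of K-theory.

**Lemma 3.** *Every element of $KR^{-3}(X)$ has the form $[q,Q]$ with $Q$ constant.*

*Proof.* The map $\Theta=H_1T$ makes $V$ a Quaternionic bundle. The map $(u,v)\mapsto u+H_1v$ identifies $E$ with $V\oplus V$, where
$$\chi(u,v)=(u,-v),\qquad H_1(u,v)=(v,u),\qquad T(u,v)=(\Theta v,\Theta u).$$
Conversely, these formulas with $H_0=H_1$ turn any Quaternionic bundle into a trivial triple. So we may add any Quaternionic bundle to $V$ without changing the class.

Choose a fibrewise linear isometry $j:V\to\mathbb C^m$. Then $v\mapsto(jv,\overline{j\Theta v})/\sqrt2$ embeds $V$ isometrically in $X\times\mathbb C^{2m}$. It intertwines $\Theta$ with the constant structure $(a,b)\mapsto(\bar b,-\bar a)$. After adding the orthogonal complement, we may assume that $V$ is a product with constant $\Theta$.

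The constant frame $e_i$, together with $Te_i$, now identifies $E$ with the standard bundle. In this frame $(q_{H_1})_{ij}=\langle\Theta e_i,e_j\rangle$ is constant. ∎

### Part 4

It costs nothing to treat all dimensions. Let $X$ be either the torus $\mathbb T^r=(\mathbb R/2\pi\mathbb Z)^r$ with $\tau k=-k$, or the sphere $S^r\subset\mathbb R\times\mathbb R^r$, $r\geq2$, with $\tau(a,y)=(a,-y)$. Fix $x_0\in F$, taking $x_0=0$ on the torus.

Every invariant $d\in G$ has an invariant logarithm. Indeed, a logarithm $\ell$ exists on $S^r$, or on the cover $\mathbb R^r$. The difference $\ell-\ell^\tau$ is constant and vanishes at $x_0$, so $\ell$ is invariant. In the torus case, $\ell(k+2\pi e_j)-\ell(k)$ is constant and vanishes at $k=-\pi e_j$, so $\ell$ descends.

For $(d,s)\in A(X)$, let $\sqrt d$ be the continuous square root with $\sqrt d(x_0)=s(x_0)$. It is invariant and lies in $G_0$. The signs
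$$\varepsilon_x(d,s)=s(x)/\sqrt d(x),\qquad x\in F\setminus\{x_0\},$$
are multiplicative. They can be prescribed arbitrarily, by taking $d=1$.

If all the signs are $1$, then $(d,s)=N(\sqrt d)\in N(G_0)$. Conversely, $N(e^{if})$ has $\sqrt d=e^{i(f+f^\tau)/2}$, so all its signs are $1$. Therefore
$$\varepsilon:D(X)\xrightarrow{\ \cong\ }\{\pm1\}^{F\setminus\{x_0\}}.\tag{5}$$

On the torus, $m\in H^1(X)=\mathbb Z^r$ is represented by $p_m(k)=e^{im\cdot k}$. Since $p_mp_m^\tau=1$,
$$\varepsilon_x(Np_m)=e^{im\cdot x},\qquad x\in\{0,\pi\}^r\setminus\{0\}.\tag{6}$$
By (3) and (5), $R=2\mathbb Z^r$. For $r=1$, formula (6) shows that $\bar N$ is onto, so κ vanishes. It also gives $(-1)^{\nu_q}=\varepsilon_\pi(\Delta q)$, which is the Teo–Kane formula. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

We use the standard cell induction of equivariant obstruction theory [B]. For the circle, a similar argument appears in [DG, Theorem 3.8].

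Let $\Sigma$ be the space of skew-symmetric matrices in $U(2n)$ with Pfaffian $1$. By (2), $\Sigma\cong SU(2n)/Sp(n)$. The group $SU(2n)$ is 2-connected and $Sp(n)$ is 1-connected. By the homotopy sequence, $\Sigma$ is also 2-connected.

**Lemma 4.** *Let $Y$ be a finite $\mathbb Z_2$-CW complex of dimension at most 3, let $Z$ be an invariant subcomplex, and let $(d,s)\in A(Y)$. Every sewing matrix $q:Z\to U(2n)$, $n\geq 1$, with $\Delta(q)=(d,s)|_Z$ extends to a sewing matrix on $Y$ with $\Delta(q)=(d,s)$.*

*Proof.* Attach one orbit of cells at a time. Let $\phi:B\to Y$ be a characteristic map, where $B$ is a ball of dimension at most 3.

For a free pair of cells, choose $\lambda:B\to U(1)$ with $\lambda^{2n}=d\circ\phi$. The map $\lambda^{-1}(q\circ\phi):\partial B\to SU(2n)$ extends to $u:B\to SU(2n)$. Define $q$ to be $\lambda u$ on this cell and $-(\lambda u)^t$ on its partner.

For a fixed cell, choose $\lambda:B\to U(1)$ with $\lambda^n=s\circ\phi$. The map $\lambda^{-1}(q\circ\phi):\partial B\to\Sigma$ extends to $u:B\to\Sigma$. Define $q=\lambda u$ on the cell. Its Pfaffian is $s$ and its determinant is $s^2=d$. ∎

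Let $\dim X\le2$. By Lemma 1, δ is defined on homotopy classes. Lemma 4 with $(Y,Z)=(X,\emptyset)$ shows that it is onto.

If $\delta(q_0)=\delta(q_1)$, write $\Delta(q_1)=N(e^{if})\Delta(q_0)$. Apply Lemma 4 to
$$Y=X\times[0,1],\qquad Z=X\times\{0,1\},\qquad (d,s)=N(e^{itf})\Delta(q_0).$$
The extension is a homotopy from $q_0$ to $q_1$. This proves the bijection.

For constant $Q$ we have $\delta[q,Q]=\delta(q)$, so $\delta:KR^{-3}(X)\to D(X)$ is onto. If $\delta[q,Q]=0$, then $q$ is homotopic to $Q$, so $[q,Q]=0$. By Lemma 3, δ is injective. The statement about ν now follows from (3). ∎

**The conjecture in [DG, Remark 3.9].** It predicts that, on a one-dimensional complex with finite fixed set, two sewing matrices of the same size are homotopic exactly when their determinant classes and their classes ν agree. Theorem B and (4) prove more. Whenever $\dim X\le2$ and $\nu_{q_0},\nu_{q_1}$ are defined, their equality alone is necessary and sufficient.

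**The dimension bound is sharp.** Take $X=SU(2)$ with $\tau u=u^{-1}$. The sewing matrices $J$ and $Ju^2$ have the same $\Delta$. As maps to $SU(2)$ they have degrees $0$ and $2$, so they are not homotopic in $U(2)$.

## 4. The circle, the sphere and the torus

The following statements are Theorems 3.8 and 3.12 and Propositions 3.15, 4.1, 4.3 and 4.5 of [DG].

**Corollary C.**

1. *On the circle, $\nu_q$ is a complete homotopy invariant, and $\nu:KR^{-3}(\mathbb T^1)\to\mathbb Z/2$ is an isomorphism.*

2. *On $S^2$, the map $\kappa:KR^{-3}(S^2)\to\mathcal H^2\cong\mathbb Z/2$ is an isomorphism.*

3. *On $\mathbb T^2$, we have $\mathcal H^2\cong\mathbb Z/2$ and*
$$(-1)^{\kappa(E_q)}=\prod_{x\in F}\frac{\operatorname{Pf}q(x)}{\sqrt{\det q(x)}},$$
*with the square root continuous on $\mathbb T^2$. Let $\nu^w$ be the pair of invariants ν of the restrictions to the two coordinate circles. Then $\nu^w$ extends ν, and*
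$$(\nu^w,\kappa):KR^{-3}(\mathbb T^2)\to(\mathbb Z/2)^2\oplus\mathbb Z/2$$
*is an isomorphism.*

4. *On the circle, let $\mathcal T_q=(\hat q_{j-l})_{j,l\ge0}$ be the block Toeplitz operator with symbol $q$. Then $\nu_q=\dim\ker\mathcal T_q \bmod 2$.*

*Proof.* Statement 1 follows from Theorem A(4) and Theorem B.

On $S^2$ and $\mathbb T^2$, the involution has degree $1$. A Real line bundle satisfies $\tau^*L\cong\bar L$, so $c_1(L)=-c_1(L)$, and $L$ is trivial as a complex bundle. In a unitary trivialization, any pair $(L,\sigma)$ has the form $\partial(d,s)$. Thus $\partial$ is onto, and $\mathcal H^2\cong\operatorname{coker}\bar N$.

On $S^2$ we have $H^1=0$, and $D(S^2)\cong\{\pm1\}$ by (5). Theorem B gives statement 2.

On $\mathbb T^2$, Theorem B and (5) identify $KR^{-3}$ with the group of triples of signs
$$(\varepsilon_{(\pi,0)},\ \varepsilon_{(0,\pi)},\ \varepsilon_{(\pi,\pi)}).$$
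By (6), the image of $\bar N$ consists of the triples with product $1$. So κ is the product of the three signs. By Theorem A(4), the first two signs are $\nu^w$. By (6), they agree with ν on $\ker\kappa$. This proves statement 3.

For statement 4 we follow [DG] in checking one representative of each homotopy class. The operator $\mathcal T_q$ is Fredholm, because its symbol is continuous and invertible. It depends norm-continuously on $q$. It is skew-symmetric, since $\hat q_{-j}=-\hat q_j^{\,t}$.

The parity of the kernel dimension of a skew-symmetric Fredholm operator $\mathcal T$ is locally constant [AS, SB]. We recall why. If $K=\ker\mathcal T$, then $\mathcal T$ maps $K^\perp$ isomorphically onto $\bar K^\perp$. With respect to $K\oplus K^\perp\to\bar K\oplus\bar K^\perp$, a nearby skew-symmetric operator has the form
$$\begin{pmatrix}a&b\\-b^t&c\end{pmatrix},\qquad a^t=-a,\quad c^t=-c,\quad c\text{ invertible}.$$
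Its kernel is isomorphic to that of $a+bc^{-1}b^t$. This is a skew-symmetric matrix of size $\dim K$, and so has even rank.

By statement 1, it remains to consider
$$q(k)=\begin{pmatrix}0&e^{imk}\\-e^{-imk}&0\end{pmatrix}\oplus(\text{constant}),\qquad m=0,1.$$
Here $\nu_q=m$ by the Teo–Kane formula. For $m=0$, the operator $\mathcal T_q$ is invertible. For $m=1$, its kernel is that of one backward shift, which has dimension $1$. ∎

## References

[AS] M. F. Atiyah, I. M. Singer, *Index theory for skew-adjoint Fredholm operators*, Publ. Math. IHÉS 37 (1969), 5–26.

[B] G. E. Bredon, *Equivariant Cohomology Theories*, Lecture Notes in Math. 34, Springer, 1967.

[DG] G. De Nittis, K. Gomi, *The cohomology invariant for class DIII topological insulators*, arXiv:2104.00603.

[DG2] G. De Nittis, K. Gomi, *The cohomological nature of the Fu–Kane–Mele invariant*, J. Geom. Phys. 124 (2018); arXiv:1603.09421.

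[DG3] G. De Nittis, K. Gomi, *The FKMM-invariant in low dimension*, Lett. Math. Phys. 108 (2018); arXiv:1702.04801.

[DG4] G. De Nittis, K. Gomi, *A new light on the FKMM invariant and its consequences*, arXiv:2211.07873.

[FK] L. Fu, C. L. Kane, *Time reversal polarization and a $Z_2$ adiabatic spin pump*, Phys. Rev. B 74 (2006), 195312.

[G] K. Gomi, *A variant of K-theory and topological T-duality for Real circle bundles*, Comm. Math. Phys. 334 (2015); arXiv:1310.8446.

[MMP] F. Manzoni, D. Monaco, G. Peluso, *Absolute and relative invariants for low-dimensional topological insulators*, arXiv:2609.32442.

[QHZ] X.-L. Qi, T. L. Hughes, S.-C. Zhang, *Topological invariants for the Fermi surface of a time-reversal-invariant superconductor*, Phys. Rev. B 81 (2010), 134508.

[SB] H. Schulz-Baldes, *$\mathbb Z_2$ indices and factorization properties of odd symmetric Fredholm operators*, Doc. Math. 20 (2015); arXiv:1311.0379.

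[TK] J. C. Y. Teo, C. L. Kane, *Topological defects and gapless modes in insulators and superconductors*, Phys. Rev. B 82 (2010), 115120.
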